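\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}

\begin{document}

\title[Uniqueness of self-similar solutions for Hardy-H\'enon equations]{Uniqueness and sharp classification of global self-similar solutions for Hardy-H\'enon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the classification of the non-negative, radially symmetric, global self-similar solutions with bounded profile to
$$
u_t=\Delta u^m+|x|^{\sigma}u^p, \quad (x,t)\in\real^N\times(0,\infty),
$$
for all $m\geq1$, $N\geq1$, $\sigma>\max\{-2,-N\}$ and all $p$ between the Fujita and the Sobolev exponents. Exactly one profile has compact support (if $m>1$) or a Gaussian tail (if $m=1$). Every profile starting below it is positive and decays algebraically, and every profile starting above it crosses zero. This settles the uniqueness question raised by Iagar, S\'anchez and Sarri\'on-Pedralva, which for $m>1$ was open even when $\sigma=0$. For $m=1$ we also prove that a Gaussian profile is determined, up to sign, by its number of zeros and, if $(N-2)p\leq N+\sigma$, we find the exact number of positive profiles with a given algebraic tail.
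\end{abstract}

\maketitle

\section{Introduction}

Reaction-diffusion equations whose source carries a power weight are known as \emph{parabolic Hardy-H\'enon equations}. The semilinear model is
\begin{equation}\label{eq0}
u_t=\Delta u+|x|^{\sigma}u^p, \quad (x,t)\in\real^N\times(0,\infty),
\end{equation}
and we refer to \cite{BSTW17, CIT22} for its well-posedness and large time behavior. It is the case $m=1$ of the equation with porous medium diffusion
\begin{equation}\label{eq1}
u_t=\Delta u^m+|x|^{\sigma}u^p, \quad (x,t)\in\real^N\times(0,\infty),
\end{equation}
which we consider for
\begin{equation}\label{range}
N\geq1, \quad m\geq1, \quad p>m, \quad \sigma>\max\{-2,-N\}.
\end{equation}
Non-trivial, non-negative global solutions exist only above the \emph{Fujita exponent}
$$
p_F(\sigma)=m+\frac{\sigma+2}{N},
$$
see \cite{Fu66, Pi97, Qi98}. We shall also need the exponents
$$
p_c(\sigma)=\frac{m(N+\sigma)}{N-2}, \qquad p_S(\sigma)=\frac{m(N+2\sigma+2)}{N-2},
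$$
both set equal to $\infty$ if $N\in\{1,2\}$. The second one is the \emph{Sobolev exponent}.

\medskip

\noindent \textbf{Self-similar solutions.} The radially symmetric global solutions that are invariant under the scaling of Eq. \eqref{eq1} have the form $u(x,t)=t^{-\alpha}f(\xi)$, $\xi=|x|t^{-\beta}$, with
$$
\alpha=\frac{\sigma+2}{\sigma(m-1)+2(p-1)}, \quad \beta=\frac{p-m}{\sigma(m-1)+2(p-1)}.
$$
Their profiles solve
\begin{equation}\label{ODE}
(f^m)''+\frac{N-1}{\xi}(f^m)'+\alpha f+\beta\xi f'+\xi^{\sigma}f^p=0.
\end{equation}

For $m=1$ and $\sigma=0$ this is the equation of Haraux and Weissler \cite{HW82}. Its solutions decay either algebraically or like a Gaussian \cite{PTW86}, and Gaussian ones, including sign-changing ones, were constructed in \cite{W86, EK87}. Yanagida \cite{Y96} proved the uniqueness of the Gaussian profile with a given number of zeros when $p\leq p_c(0)$. Dohmen and Hirose \cite{DH98} proved the uniqueness of the positive one up to $p_S(0)$. See also \cite{HY00, CDNW20} for sign-changing profiles, and \cite{SW13} for a general uniqueness criterion for semilinear equations based on a Pohozaev identity. Souplet and Weissler \cite{SW03} and Naito \cite{N06} showed that different positive profiles can have the same algebraic tail.

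For $m=1$ and $\sigma\neq0$, Hirose \cite{Hi08} studied the structure of the positive profiles when $N\geq4$ and $\sigma\leq0$, or $N=3$ and $\sigma\leq\sqrt3-1$. Infinitely many rapidly decaying profiles are obtained for $\sigma\leq0$ by variational methods in \cite{FT26}. For $m>1$ and $\sigma=0$, compactly supported profiles are constructed in \cite[Chapter IV]{S4}.

The closest work to ours is the paper \cite{ISS26} by Iagar, S\'anchez and Sarri\'on-Pedralva, which treats the range \eqref{range} with $p>p_F(\sigma)$. They show that all the profiles decay algebraically if $p\geq p_S(\sigma)$. For $p<p_S(\sigma)$ they find numbers $A_*$ and $A^*$ such that the profiles with $f(0)<A_*$ decay algebraically, while the one with $f(0)=A^*$ is Gaussian or compactly supported. The other values of $f(0)$ are not classified. The uniqueness of $A^*$ is left open there, and it is pointed out that for $m>1$ it is unknown even without a weight. The profiles with algebraic decay have since been used as barriers in \cite{BBM26} and as continuations after blow-up in \cite{ISS26b}.

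\medskip

\noindent \textbf{Main results.} We set
$$
k:=\frac{\alpha}{\beta}=\frac{\sigma+2}{p-m},
$$
so that $p>p_F(\sigma)$ if and only if $k<N$. For $A>0$, let $f(\cdot;A)$ be the solution to \eqref{ODE} such that
\begin{equation}\label{ic}
f(0)=A, \qquad \lim_{\xi\to0}\xi^{N-1}(f^m)'(\xi)=0,
\end{equation}
and let $[0,\xi_0(A))$ be the largest interval on which it is positive. These are the profiles considered in \cite{ISS26}. We call $f(\cdot;A)$ a \emph{crossing profile} if $\xi_0(A)<\infty$ and $(f^m)'(\xi_0(A))<0$. Because of the jump of the flux, the extension by zero of such a profile does not give a solution to Eq. \eqref{eq1}.

We begin with the \textbf{semilinear case}.
\begin{theorem}\label{th.heat}
Assume \eqref{range} with $m=1$ and $p_F(\sigma)<p<p_S(\sigma)$. There is $A^*\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item If $0<A<A^*$, then $\xi_0(A)=\infty$ and
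\begin{equation}\label{slow}
\lim_{\xi\to\infty}\xi^{k}f(\xi;A)=L(A)\in(0,\infty).
\end{equation}
\item We have $\xi_0(A^*)=\infty$ and
\begin{equation}\label{gauss}
\lim_{\xi\to\infty}\xi^{N-k}e^{\xi^2/4}f(\xi;A^*)=K\in(0,\infty).
\end{equation}
\item If $A>A^*$, then $f(\cdot;A)$ is a crossing profile.
\end{enumerate}
\end{theorem}
In the ranges covered by \cite{Y96, DH98, Hi08}, this structure is due to those works. Theorem \ref{th.heat} removes the restrictions on $N$ and $\sigma$. Our principal result concerns the \textbf{quasilinear range}, in which we know of no earlier uniqueness theorem.
\begin{theorem}\label{th.pme}
Assume \eqref{range} with $m>1$ and $p_F(\sigma)<p<p_S(\sigma)$. There is $A^*\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item If $0<A<A^*$, then $\xi_0(A)=\infty$ and \eqref{slow} holds.
\item The profile $f=f(\cdot;A^*)$ is compactly supported: $\xi_0=\xi_0(A^*)<\infty$, $(f^m)'(\xi_0)=0$ and
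\begin{equation}\label{interface}
f(\xi)\sim\left[\frac{(m-1)\beta\xi_0}{m}(\xi_0-\xi)\right]^{1/(m-1)} \quad {\rm as} \ \xi\to\xi_0^-.
\end{equation}
\item If $A>A^*$, then $f(\cdot;A)$ is a crossing profile.
\end{enumerate}
In particular, the compactly supported profile is unique.
\end{theorem}

A profile satisfying \eqref{slow} gives a solution to Eq. \eqref{eq1} which tends to $L(A)|x|^{-k}$ as $t\to0$, for $x\neq0$. The next theorem counts the profiles leading to the same initial condition.
\begin{theorem}\label{th.tail}
Assume \eqref{range} and $p_F(\sigma)<p<p_S(\sigma)$.
\begin{enumerate}
\item The function $L$ is continuous on $(0,A^*)$ and tends to zero at both endpoints. Hence it has a maximum $L^*$ and takes each value in $(0,L^*)$ at least twice.
\item If $m=1$ and $p\leq p_c(\sigma)$, then $L$ takes the value $L^*$ exactly once and each value in $(0,L^*)$ exactly twice.
\end{enumerate}
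\end{theorem}

When $m=1$ we read $f^p$ as $|f|^{p-1}f$ and continue the profiles beyond their zeros. All of them can then be classified, also below the Fujita exponent.
\begin{theorem}\label{th.nodal}
Assume \eqref{range} with $m=1$ and $p<p_S(\sigma)$. Let $j_0$ be the smallest integer $j\geq0$ such that $k<N+2j$. There is a sequence
$$
0=A^*_{j_0-1}<A^*_{j_0}<A^*_{j_0+1}<\cdots, \qquad A_j^*\to\infty,
$$
such that the following holds for every $j\geq j_0$.
\begin{enumerate}
\item If $A^*_{j-1}<A<A^*_j$, then $f(\cdot;A)$ has exactly $j$ zeros and $\xi^kf(\xi;A)$ has a finite non-zero limit as $\xi\to\infty$.
\item The profile $f(\cdot;A_j^*)$ has exactly $j$ zeros and $\xi^{N-k}e^{\xi^2/4}f(\xi;A^*_j)$ has a finite non-zero limit as $\xi\to\infty$.
\end{enumerate}
Moreover, the $i$-th zero of $f(\cdot;A)$, where it exists, is strictly decreasing in $A$.
\end{theorem}
For $j\geq1$, we are not aware of an earlier proof of this uniqueness outside the range $\sigma=0$, $p\leq p_c(0)$ of \cite{Y96}. Our proofs of Theorem \ref{th.tail}(2) and Theorem \ref{th.nodal} need $m=1$, and we make no corresponding claim for $m>1$.

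\medskip

\noindent \textbf{Remark. The method.} We work with the three-dimensional system in variables $(X,Y,Z)$ used in \cite{ISS26}, and the existence of $A^*$ follows the shooting scheme of that paper. The new observation is that, with $-Y=-\xi f'/f$ as independent variable, the equations for $(-\ln X,\ln Z)$ form a \emph{cooperative} planar system. Such systems preserve order, by the classical argument of M\"uller and Kamke (see \cite{Sm95}). The change of variable is allowed because $Y$ is monotone along every profile that reaches zero or has a Gaussian tail, which we deduce from the usual Emden-Fowler energy. No result of \cite{ISS26} is assumed in the proofs.

\medskip

\noindent \textbf{Remark. The Gaussian tail.} In the arXiv version of \cite{ISS26}, the limit \eqref{gauss} is stated without the factor $\xi^{N-k}$. The argument given there yields $\ln f\sim-\xi^2/4$, and the factor is needed for the limit to be positive. For $\sigma=0$ it goes back to \cite{PTW86}.

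\section{The dynamical system. Endpoints of the trajectories}\label{sec.local}

In this section we assume only \eqref{range}. We construct the profiles and describe the ways in which they can end.

\subsection{Behavior near the origin}

In order to include the limits $A\to0$ and $A\to\infty$, we consider, for $\varepsilon,\delta\geq0$ not both zero, the equation
$$
(F^m)''+\frac{N-1}{\xi}(F^m)'+\varepsilon(\alpha F+\beta\xi F')+\delta\xi^{\sigma}F^p=0
$$
with the conditions \eqref{ic} for $A=1$. Its integrated form is
\begin{equation}\label{flux}
J(\xi):=\xi^{N-1}(F^m)'+\varepsilon\beta\xi^NF=\int_0^{\xi}r^{N-1}\left[\varepsilon\beta(N-k)F-\delta r^{\sigma}F^{p}\right]dr.
\end{equation}
Dividing by $\xi^{N-1}$ and integrating again gives a fixed point problem for $F^m$ in the set $\{v\in C([0,r_0]):|v-1|\leq1/2\}$. Since $N+\sigma>0$ and $\sigma+2>0$, the integral term and its Lipschitz constant are $O(r_0^2+r_0^{\sigma+2})$, locally uniformly in $(\varepsilon,\delta)$. There is thus a unique solution $F_{\varepsilon,\delta}$. It depends continuously on $(\varepsilon,\delta)$, uniformly near $\xi=0$ and in $C^1$ on compact subsets of its open positivity interval. By scaling,
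\begin{equation}\label{scaling}
f(\xi;A)=AF_{\varepsilon,1}(A^{1/k}\xi)=AF_{1,\delta}(A^{(1-m)/2}\xi), \quad \varepsilon=A^{-1/\alpha}, \quad \delta=A^{(\sigma+2)/(2\alpha)}.
\end{equation}
The identity \eqref{flux} also holds for $f(\cdot;A)$, with $\varepsilon=\delta=1$.

As in \cite{ISS26}, we let
\begin{equation}\label{change}
X=\frac{\alpha}{m}\xi^2f^{1-m}, \quad Y=\frac{\xi f'}{f}, \quad Z=\frac1m\xi^{\sigma+2}|f|^{p-m}, \quad \eta=\ln\xi.
\end{equation}
With dots denoting derivatives in $\eta$, Eq. \eqref{ODE} becomes
\begin{equation}\label{syst}
\dot X=X(2-(m-1)Y), \qquad \dot Y=-D, \qquad \dot Z=(p-m)(Y+k)Z,
\end{equation}
where
\begin{equation}\label{D}
D:=Y(mY+N-2)+\frac{X}{k}(Y+k)+Z.
\end{equation}
We write $l_A$ for the trajectory of $f(\cdot;A)$. The function $F_{\varepsilon,\delta}$ also gives a solution to \eqref{syst}, if $X$ and $Z$ in \eqref{change} are multiplied by $\varepsilon$ and $\delta$ respectively. The two functions in \eqref{scaling} then give $l_A$, up to a translation in $\eta$. We denote by $l_0\subset\{Z=0\}$ the trajectory of $F_{1,0}$ and by $l_\infty\subset\{X=0\}$ the trajectory of $F_{0,1}$.

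From \eqref{flux} we obtain
\begin{equation}\label{origin}
-Y=\frac{X}{N}(1+o(1))+\frac{Z}{N+\sigma}(1+o(1)) \quad {\rm as} \ \eta\to-\infty.
\end{equation}
Since $\dot Y=-X-Z<0$ on $\{Y=0\}$, it follows that $Y<0$ up to the first zero of the profile. In particular the profile decreases there.

\subsection{An energy function}

Let $q=p/m$ and $w={\rm sign}(f)(mZ)^{1/(q-1)}$, so that $w=(\xi^kf)^m$ for $f=f(\cdot;A)$. Then $\dot w=m(Y+k)w$, and \eqref{syst} gives
\begin{equation}\label{weq}
\ddot w+\left(\frac Xk-a\right)\dot w+|w|^{q-1}w-bw=0,
\end{equation}
with $a=2mk-N+2$ and $b=mk(N-2-mk)$. Note that
$$
a>0\iff p<p_S(\sigma), \qquad b\leq0\iff p\leq p_c(\sigma).
$$
The corresponding energy satisfies
\begin{equation}\label{energy}
E:=\frac{\dot w^2}{2}+\frac{|w|^{q+1}}{q+1}-\frac{bw^2}{2}, \qquad \dot E=\left(a-\frac Xk\right)\dot w^2, \qquad \lim_{\eta\to-\infty}E=0.
\end{equation}
For a suitable constant $C_0$ we have $E+C_0\geq\dot w^2/2+|w|^{q+1}/(2q+2)$, whence $\dot E\leq2|a|(E+C_0)$. Thus $w$ and $\dot w$ cannot blow up at a finite $\eta$. For $m=1$ the profiles are therefore defined on $[0,\infty)$; this includes $F_{1,0}$, which solves a linear equation. Their zeros are simple, and they depend continuously on the parameters in $C^1_{\rm loc}(0,\infty)$.

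An \emph{arch} of a profile is a maximal interval $(\eta^-,\eta^+)$ on which $f(e^\eta)\neq0$. If $m>1$ we only consider the first arch, for which $\eta^-=-\infty$. On every arch of $l_A$, $0\leq A<\infty$, we then have
\begin{equation}\label{Xgrow}
(m-1)Y\leq0, \qquad \dot X\geq2X>0.
\end{equation}
Since $E$ does not increase once $X\geq ka$, the function $Z$ is bounded along $l_A$. If $m=1$, then $X=\alpha e^{2\eta}$ and $w=A\xi^kF_{1,A^{p-1}}(\xi)$, so this bound is uniform for $\eta\geq0$ and $A$ in bounded subsets of $[0,\infty)$.

\subsection{The end of an arch}

We distinguish the possible endings by means of
\begin{equation}\label{V}
V:=-\frac YX=-\frac{(f^m)'}{\alpha\xi f}, \qquad \dot V=XV\left(V-\frac1k\right)-NV+1+\frac ZX.
\end{equation}
We call a zero of $f$ \emph{transversal} if $(f^m)'\neq0$ there. The one-sided derivative exists by \eqref{flux}.
\begin{lemma}\label{lem.finite}
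Let an arch of $l_A$, $0\leq A<\infty$, end at $\eta^+=\ln\xi_0<\infty$. If the zero $\xi_0$ is transversal, then $V\to\infty$ as $\eta\to\eta^+$. Otherwise $m>1$, $V\to1/k$ and \eqref{interface} holds. In both cases $Y\to-\infty$.
\end{lemma}
\begin{proof}
The first assertion is clear from \eqref{V}. If the zero is not transversal, then $m>1$ and $J(\xi_0)=0$. As $f$ decreases, \eqref{flux} gives $|J(\xi)|\leq C(\xi_0-\xi)f(\xi)$ near $\xi_0$. Hence
$$
\frac{m}{m-1}(f^{m-1})'=\frac{(f^m)'}{f}\to-\beta\xi_0,
$$
which yields $V\to1/k$ and \eqref{interface}. Finally, $Y=-XV$, where $X$ is increasing, and $X\to\infty$ if $m>1$.
\end{proof}

The algebraic decay is detected by a trapping region. Fix
$$
\theta=\min\left\{k,\frac1{p-m}\right\}, \qquad M=2\theta+\max_{|Y+k|\leq\theta}|Y(mY+N-2)|,
$$
and define the following relatively open subset of $\{Z\geq0\}$:
$$
\Omega=\{(X,Y,Z): Z\geq0, \ |Y+k|<\theta, \ k(Z+M)<\theta X\}.
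$$
\begin{lemma}\label{lem.trap}
If the trajectory of a profile $f$ lies in $\Omega$ at $\eta=\eta_1$, then it stays in $\Omega$ for all $\eta\in[\eta_1,\infty)$. Moreover, $\xi^kf(\xi)$ has a finite limit $L\neq0$ and
\begin{equation}\label{Lest}
\left|\ln\frac{L}{\xi^kf(\xi)}\right|\leq2\theta e^{-(\eta-\eta_1)}, \quad \eta\geq\eta_1.
\end{equation}
\end{lemma}
\begin{proof}
Set $y=Y+k$. In $\Omega$ we have $\dot X\geq2X$, $\dot Z\leq Z$ and $X>2k$. Hence, up to and including a possible exit time,
$$
\left|\dot y+\frac Xky\right|\leq Z+M<\frac{\theta X}{k}e^{-(\eta-\eta_1)}.
$$
Thus the last inequality defining $\Omega$ persists, and $y$ cannot reach $\pm\theta$. Since $Y$ is bounded, the trajectory is global. The function $\overline y=2\theta e^{-(\eta-\eta_1)}$ satisfies
$$
\dot{\overline y}+\frac Xk\overline y\geq\frac{X}{2k}\overline y=\frac{\theta X}{k}e^{-(\eta-\eta_1)},
$$
so $|y|\leq\overline y$. We conclude by integration, as $y$ is the derivative of $\ln|\xi^kf|$ in $\eta$.
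\end{proof}

The next lemma does not use the equation for $Z$. This will allow us to apply it to differences of profiles.
\begin{lemma}\label{lem.infinite}
Let $(X,Y)$ satisfy \eqref{Xgrow} and the first two equations in \eqref{syst} on $[\eta_1,\infty)$, where $Z\geq0$ is a bounded continuous function. Then, as $\eta\to\infty$, either $Y+k=O(e^{-2\eta})$, or $m=1$ and $V\to1/k$.
\end{lemma}
\begin{proof}
We have $X\geq ce^{2\eta}$ with $c>0$. For large $\eta$ it follows that $D\geq1$ if $Y\geq-k+\theta$, and $D<0$ if $Y=-k-\theta$. So either $|Y+k|\leq\theta$ for all large $\eta$, or $Y<-k-\theta$ for all large $\eta$. In the first case $y=Y+k$ satisfies $|\dot y+Xy/k|\leq C$. Comparison with $\pm C'e^{-2\eta}$, for $C'$ large, gives the first alternative.

In the second case $XV=|Y|>k+\theta$. Fix $\nu\in(0,1/k)$ and let $\eta$ be large. If $V\geq1/k+\nu$, then \eqref{V} gives $\dot V\geq V^2$ from then on, and $V$ blows up, which is impossible. Suppose that $V\leq1/k-\nu$. Distinguishing whether $|Y|\geq2/\nu$ or not, we get
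$$
|Y|\left(\frac1k-V\right)\geq\min\left\{2,(k+\theta)\left(\frac1k-\frac{2}{\nu X}\right)\right\}.
$$
The right-hand side has a limit larger than one, and $Z/X\to0$. By \eqref{V}, $\dot V$ stays below a negative constant from then on, which contradicts $V>0$. Therefore $V\to1/k$. If $m>1$, the inequality $\dot X\geq(m-1)VX^2$ would force $X$ to blow up. Hence $m=1$.
\end{proof}

In the first alternative of Lemma \ref{lem.infinite} the trajectory enters $\Omega$. Consequently, every arch of $l_A$, $0\leq A<\infty$, is of exactly one of the following types.
\begin{itemize}
\item[(S)] The trajectory enters $\Omega$, $\eta^+=\infty$ and $\xi^kf$ has a finite non-zero limit.
\item[(F)] $V\to1/k$ as $\eta\to\eta^+$. Here $\eta^+=\infty$ if $m=1$, while for $m>1$ the arch ends at a non-transversal zero and \eqref{interface} holds.
\item[(T)] $V\to\infty$ as $\eta\to\eta^+$, and the arch ends at a transversal zero.
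\end{itemize}
Arches of type (F) or (T) are called \emph{complete}. They are exactly those on which $Y\to-\infty$, and on them $w\to0$ as $\eta\to\eta^+$.

\subsection{Gaussian tails for $m=1$}

For $m=1$ we have $\beta=1/2$, and $V\to1/k$ means that
\begin{equation}\label{weakgauss}
\lim_{\xi\to\infty}\frac{f'(\xi)}{\xi f(\xi)}=-\frac12.
\end{equation}
This implies that both $|f|$ and $|f'|$ are equal to $e^{-\xi^2/4+o(\xi^2)}$.
\begin{lemma}\label{lem.gauss}
If $m=1$ and $f=f(\cdot;A)$ satisfies \eqref{weakgauss}, then $\xi^{N-k}e^{\xi^2/4}f(\xi)$ has a finite non-zero limit as $\xi\to\infty$.
\end{lemma}
\begin{proof}
Both $J$ and $\xi^{N-2}f$ tend to zero, so L'H\^opital's rule and \eqref{flux} give
$$
Y+\frac{\xi^2}{2}=\frac{J}{\xi^{N-2}f}\to k-N.
$$
Hence $U:=Y+\xi^2/2+N-k$ tends to zero. By \eqref{syst}, for large $\eta$,
$$
\dot U=|Y|U-h, \qquad h:=(k-2)(U+k-N)+Z,
$$
where $h$ is bounded and $|Y|\geq e^{2\eta}/4$. Therefore
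$$
U(\eta)=\int_\eta^\infty h(s)\exp\left(-\int_\eta^s|Y|\right)ds=O(e^{-2\eta}).
$$
Thus $U$, which is the derivative of $\ln|\xi^{N-k}e^{\xi^2/4}f|$ in $\eta$, is integrable.
\end{proof}

We also record a version of Sturm's comparison theorem.
\begin{lemma}\label{lem.sturm}
For $i=1,2$, let $\psi_i\in C([0,\infty))\cap C^2((0,\infty))$ satisfy
\begin{equation}\label{linear}
\psi_i''+\left(\frac{N-1}{\xi}+\frac\xi2\right)\psi_i'+c_i(\xi)\psi_i=0, \qquad \lim_{\xi\to0}\xi^{N-1}\psi_i'(\xi)=0,
\end{equation}
with $c_1<c_2$ wherever $\psi_2\neq0$. Let $(r,s)$ be a component of $\{\xi>0:\psi_1(\xi)\neq0\}$. If $s=\infty$, assume that $\psi_1$ and $\psi_2$ satisfy \eqref{weakgauss}. Then $\psi_2$ has a zero in $(r,s)$.
\end{lemma}
\begin{proof}
Otherwise we may assume that both functions are positive on $(r,s)$. Then $W=\xi^{N-1}e^{\xi^2/4}(\psi_1'\psi_2-\psi_1\psi_2')$ is strictly increasing there. However, $W(r^+)\geq0$ and $W(s^-)\leq0$.
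\end{proof}

\section{Monotonicity and comparison of trajectories}\label{sec.comp}

This section contains the main argument. All the trajectories in it are of the form $l_A$ with $0<A<\infty$.

\subsection{Monotonicity of $Y$}

Differentiating \eqref{D}, we find that
\begin{equation}\label{Ddot}
\dot D=(Y+k)\left[\frac{\dot X}{k}+(p-m)Z\right] \quad \mbox{whenever } D=0.
\end{equation}
The bracket is positive by \eqref{Xgrow}. So at a zero of $D$, the sign of $\dot D$ is that of $Y+k$.
\begin{lemma}\label{lem.mono}
Let $I=(\eta^-,\eta^+)$ be an arch.
\begin{enumerate}
\item If $\eta_1\in I$ and $Y>-k$ on $(\eta^-,\eta_1]$, then $D(\eta_1)>0$.
\item If $I$ is complete, then $p<p_S(\sigma)$ and $D>0$ on the whole of $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $D(\eta_1)\leq0$, then \eqref{Ddot} forces $D<0$ on $(\eta^-,\eta_1)$, so $Y$ increases there. On the first arch this contradicts $Y<0=Y(-\infty)$. On a later arch it contradicts $Y\to+\infty$ as $\eta\to\eta^-$.

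(2) Consider $E$ on $(-\infty,\eta^+)$. It tends to zero at $-\infty$, and its lower limit at $\eta^+$ is non-negative because $w\to0$. The function $\dot w$ does not vanish on any interval, since otherwise $w$ would be constant by uniqueness for \eqref{weq}. If $a\leq0$, then $E$ would be strictly decreasing by \eqref{energy}, which is impossible. Thus $a>0$, that is, $p<p_S(\sigma)$. As $X$ increases from zero, $E$ is strictly increasing while $X<ka$ and strictly decreasing afterwards. Its behavior at the endpoints now gives $E>0$ on $(-\infty,\eta^+)$.

At a point of $I$ where $Y=-k$ we have $\dot w=0$. There $E>0$ implies
$$
|w|^{q-1}>\max\left\{0,\frac{q+1}{2}b\right\}\geq b,
$$
and so $mD=|w|^{q-1}-b>0$. Hence $Y$ takes the value $-k$ at exactly one point $\overline\eta\in I$. By (1), $D>0$ on $(\eta^-,\overline\eta]$. If $D(\eta_1)\leq0$ at some $\eta_1>\overline\eta$, then \eqref{Ddot} forces $D<0$ on $(\eta_1,\eta^+)$. This contradicts $Y\to-\infty$.
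\end{proof}

\subsection{A cooperative system}

Where $D>0$ we may take $\tau=-Y$ as the independent variable, and then
$$
\frac{d\ln X}{d\tau}=\frac{2+(m-1)\tau}{D}, \qquad \frac{d\ln Z}{d\tau}=\frac{(p-m)(k-\tau)}{D}.
$$
Fix $0<A_1<A_2$ and label with the index $i$ the quantities related to $f_i=f(\cdot;A_i)$. We compare the two trajectories at equal values of $\tau$, by means of
$$
\chi(\tau)=\ln\frac{X_1(\tau)}{X_2(\tau)}, \qquad \zeta(\tau)=\ln\frac{Z_2(\tau)}{Z_1(\tau)}.
$$
These functions satisfy
\begin{equation}\label{chizeta}
\chi'=(2+(m-1)\tau)\frac{D_2-D_1}{D_1D_2}, \qquad \zeta'=(p-m)(\tau-k)\frac{D_2-D_1}{D_1D_2},
\end{equation}
and \eqref{D} gives
\begin{equation}\label{Ddiff}
D_2-D_1=\frac{\tau-k}{k}(X_1-X_2)+(Z_2-Z_1).
\end{equation}
By Lemma \ref{lem.mono}(1), $\chi$ and $\zeta$ are defined on the first arches for small $\tau>0$.
\begin{lemma}\label{lem.start}
On the first arches, $\chi(\tau)>0$ and $\zeta(\tau)>0$ for all small $\tau>0$.
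\end{lemma}
\begin{proof}
By \eqref{change}, $ZX^{-(\sigma+2)/2}$ is a constant multiple of $f^{\lambda}$, where $\lambda=(\sigma+2)/(2\alpha)>0$. Hence
\begin{equation}\label{sum}
\lim_{\tau\to0}\left(\zeta+\frac{\sigma+2}{2}\chi\right)=\lambda\ln\frac{A_2}{A_1}>0.
\end{equation}
We use the following elementary fact: a $C^1$ function on $(0,\tau_0)$ which tends to zero at $0$, and has positive derivative wherever it is non-positive, is positive.

If $\sigma>0$, then $Z_i=o(X_i)$, and \eqref{origin} gives $X_i\sim N\tau$. Thus $\chi\to0$ and, by \eqref{sum}, $\zeta>0$ on some interval $(0,\tau_0)$ with $\tau_0<k$. At points of this interval where $\chi\leq0$, \eqref{Ddiff} gives $D_2>D_1$, so $\chi'>0$. Therefore $\chi>0$.

If $\sigma<0$, then $X_i=o(Z_i)$ and $Z_i\sim(N+\sigma)\tau$. Thus $\zeta\to0$, and $\chi>0$ on some interval $(0,\tau_0)$ with $\tau_0<k$. At points where $\zeta\leq0$ we get $D_2<D_1$, so $\zeta'>0$. Therefore $\zeta>0$.

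If $\sigma=0$, then $Z_i/X_i\to\kappa_i:=A_i^{p-1}/\alpha$. By \eqref{origin}, $X_i\sim N\tau/(1+\kappa_i)$ and $Z_i\sim N\tau\kappa_i/(1+\kappa_i)$. As $\kappa_1<\kappa_2$, both $\chi$ and $\zeta$ have positive limits.
\end{proof}

We now show that this order is preserved. The monotonicity of $Y_2$ is part of the conclusion.
\begin{lemma}\label{lem.order}
Let $I_1$, $I_2$ be arches of $f_1$, $f_2$ and let $\tau_0<k<\tau_1\leq\infty$. Assume that $D_1>0$ on a subinterval of $I_1$ along which $-Y_1$ runs through $[\tau_0,\tau_1)$. Assume also that, at some $\eta_0\in I_2$,
$$
-Y_2=\tau_0, \quad D_2>0, \quad X_2<X_1(\tau_0), \quad Z_2>Z_1(\tau_0).
$$
Then, starting from $\eta_0$, the function $-Y_2$ runs through the whole of $[\tau_0,\tau_1)$ with $D_2>0$. The functions $\chi$ and $\zeta$ are positive on $[\tau_0,\tau_1)$ and increasing on $[k,\tau_1)$.
\end{lemma}
\begin{proof}
Let $[\eta_0,\eta^*)\subset I_2$ be the maximal interval on which $D_2>0$ and $-Y_2<\tau_1$, and let $\tau^*\leq\tau_1$ be the limit of $-Y_2$ at $\eta^*$. On $[\tau_0,\tau^*)$ we write $X_1-X_2=\overline X\chi$ and $Z_2-Z_1=\overline Z\zeta$, where the logarithmic means $\overline X$, $\overline Z$ are positive and continuous. Then \eqref{chizeta} and \eqref{Ddiff} become a linear system
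$$
\chi'=a_{11}\chi+a_{12}\zeta, \qquad \zeta'=a_{21}\chi+a_{22}\zeta,
$$
with continuous coefficients and
$$
a_{12}=\frac{(2+(m-1)\tau)\overline Z}{D_1D_2}>0, \qquad a_{21}=\frac{(p-m)(\tau-k)^2\overline X}{kD_1D_2}\geq0.
$$
While $\chi$ and $\zeta$ are positive we have $\chi'\geq a_{11}\chi$ and $\zeta'\geq a_{22}\zeta$. So neither of them vanishes on $[\tau_0,\tau^*)$. For $\tau\geq k$, \eqref{Ddiff} then gives $D_2>D_1$, and both functions increase by \eqref{chizeta}.

It remains to exclude $\tau^*<\tau_1$. In that case $X_2\leq X_1(\tau^*)$ on $[\eta_0,\eta^*)$, so $\eta^*<\infty$ by \eqref{Xgrow}. Since $Y_2$ is bounded there, Lemma \ref{lem.finite} shows that $\eta^*\in I_2$. Hence $D_2(\eta^*)=0$. If $\tau^*<k$, then \eqref{Ddot} gives $\dot D_2(\eta^*)>0$, which is incompatible with $D_2>0$ on $[\eta_0,\eta^*)$. If $\tau^*\geq k$, letting $\tau\to\tau^*$ in \eqref{Ddiff} gives $D_2(\eta^*)\geq D_1(\tau^*)>0$, again a contradiction.
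\end{proof}

\begin{proposition}\label{prop.comp}
Let $0<A_1<A_2$ and $j\geq1$, with $j=1$ if $m>1$. If $f_1$ has a complete $j$-th arch, then $f_2$ has a $j$-th arch of type {\rm (T)}. If $m=1$ and $f_1$ has a $j$-th zero, then the $j$-th zero of $f_2$ is smaller.
\end{proposition}
\begin{proof}
Let $j=1$. By Lemmas \ref{lem.mono} and \ref{lem.start}, we can apply Lemma \ref{lem.order} with $\tau_0>0$ small and $\tau_1=\infty$. Thus $Y_2\to-\infty$, and the first arch of $f_2$ is complete. Since $V_i=\tau/X_i$, we have $V_2=e^{\chi}V_1$, whence
$$
\liminf_{\tau\to\infty}V_2\geq\frac{e^{\chi(k)}}{k}>\frac1k.
$$
This excludes type (F), so the arch is of type (T). Moreover, $\chi$ and $\zeta$ have positive, possibly infinite, limits as $\tau\to\infty$.

For $m=1$ we prove the same conclusions on later arches by induction. If $\xi_i(\tau)$ denotes the value of $\xi$ at which $-Y_i=\tau$, then for $\tau\neq0$
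$$
\chi=2\ln\frac{\xi_1}{\xi_2}, \qquad \zeta=(p-1)\ln\left|\frac{\xi_2^{k+1}f_2'(\xi_2)}{\xi_1^{k+1}f_1'(\xi_1)}\right|.
$$
Suppose that the conclusions hold on the $j$-th arches and that $f_1$ has a $j$-th zero. The positivity of the limit of $\chi$ says that the $j$-th zero of $f_2$ is smaller. The two formulas also show that the limits of $\chi$ and $\zeta$ as $\tau\to-\infty$ on the $(j+1)$-th arches equal their limits as $\tau\to\infty$ on the $j$-th arches. They are therefore positive. If the $(j+1)$-th arch of $f_1$ is complete, Lemma \ref{lem.mono} allows us to apply Lemma \ref{lem.order} with $-\tau_0$ large and $\tau_1=\infty$. We conclude as for $j=1$.
\end{proof}

\section{Proof of the main results}\label{sec.proof}

We first locate the two limit trajectories.
\begin{proposition}\label{prop.limit}
\begin{enumerate}
\item If $p>p_F(\sigma)$, then the first arch of $l_0$ is of type {\rm (S)}.
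\item If $p<p_S(\sigma)$, then $F_{0,1}$ has a first zero, which is transversal. If in addition $m=1$, it has infinitely many zeros.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) On $l_0$ we have $V\to1/N<1/k$ as $\eta\to-\infty$, by \eqref{origin}. By \eqref{V}, $\dot V<0$ whenever $1/N<V<1/k$. Hence $V\leq1/N$ on the first arch, which excludes (F) and (T).

(2) This is a classical property of the Emden-Fowler equation, and we recall a proof. On $l_\infty$ we have $\dot E=a\dot w^2$ with $a>0$, so $E$ is positive and non-decreasing. Suppose that an arch contains $[\eta_1,\infty)$. There $\dot Y=-Y(mY+N-2)-Z$, so $\dot Y\leq-Y^2/2$ when $|Y|$ is large. As $Y$ does not blow up, it is bounded. It follows that $\int_\eta^{\eta+1}Z\leq C$ and $|\dot Z|\leq CZ$, so $Z$ is bounded too. Thus $(w,\dot w)$ is a bounded solution to the autonomous equation \eqref{weq} with $X=0$. By LaSalle's invariance principle its $\omega$-limit set consists of equilibria. But $E\leq0$ at every equilibrium, a contradiction. Hence every arch ends at a zero, which is transversal since $E>0$.
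\end{proof}

\begin{proof}[Proof of Theorems \ref{th.heat} and \ref{th.pme}]
Let $\mathcal S$, $\mathcal F$ and $\mathcal T$ be the sets of $A\in(0,\infty)$ for which the first arch of $l_A$ is of type (S), (F) and (T) respectively. They form a partition of $(0,\infty)$. Since $\Omega$ is relatively open, continuous dependence shows that $\mathcal S$ is open. By \eqref{scaling} and Proposition \ref{prop.limit}(1), it contains every small $A$.

We claim that the set of $\varepsilon\geq0$ for which $F=F_{\varepsilon,1}$ has a transversal first zero is open in $[0,\infty)$. Let $\varepsilon_0$ belong to it, with first zero $\xi_0$, and write $J(\xi_0)=-3c<0$ and $R=\xi_0+1$. Choose $\xi_1<\xi_0$ so close to $\xi_0$ that
$$
J(\xi_1)<-2c, \qquad \varepsilon\beta R^NF(\xi_1)<c, \qquad F^m(\xi_1)<cR^{1-N}
$$
for $\varepsilon=\varepsilon_0$. These inequalities persist for $\varepsilon$ near $\varepsilon_0$. For $\xi\in[\xi_1,R]$, and as long as $F$ is positive, its monotonicity and \eqref{flux} give
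$$
\xi^{N-1}(F^m)'(\xi)\leq J(\xi)\leq J(\xi_1)+\varepsilon\beta R^NF(\xi_1)<-c.
$$
So $F$ vanishes transversally before $R$, proving the claim. By \eqref{scaling} and Proposition \ref{prop.limit}(2), $\mathcal T$ is open and contains every large $A$.

As $(0,\infty)$ is connected, there is $A^*\in\mathcal F$. Proposition \ref{prop.comp} gives $(A^*,\infty)\subset\mathcal T$. If some $A<A^*$ belonged to $\mathcal F\cup\mathcal T$, the same proposition would give $A^*\in\mathcal T$. Therefore
$$
\mathcal S=(0,A^*), \qquad \mathcal F=\{A^*\}, \qquad \mathcal T=(A^*,\infty).
$$
The behaviors \eqref{slow}, \eqref{gauss} and \eqref{interface} follow from Lemmas \ref{lem.trap}, \ref{lem.gauss} and \ref{lem.finite}.
\end{proof}

\noindent \textbf{Remark.} For $p\geq p_S(\sigma)$ there is no complete arch, by Lemma \ref{lem.mono}(2). This recovers the result of \cite{ISS26} that \eqref{slow} then holds for every $A>0$.

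Also, nothing is lost by assuming $f(0)>0$ or by stopping at the first zero. Let $k<N$ and let $f\geq0$ be continuous on $[0,\infty)$, with $f^m\in C^1((0,\infty))$, and satisfy \eqref{flux} with $\varepsilon=\delta=1$. If $f(\xi_1)=0$ for some $\xi_1\geq0$, then $J(\xi_1)=0$. A positive maximum of $f$ over an interval $[\xi_1,R]$, attained at $\xi_2$, would give
$$
\beta\xi_2^Nf(\xi_2)\leq J(\xi_2)\leq\frac{N-k}{N}\beta\xi_2^Nf(\xi_2),
$$
which is false. So $f\equiv0$ on $[\xi_1,\infty)$.

\begin{proof}[Proof of Theorem \ref{th.tail}]
\textbf{(a) Continuity and limits of $L$.} If $l_A$ lies in $\Omega$ at $\eta_1$, so do the nearby trajectories. By \eqref{Lest}, $\ln L$ is then a locally uniform limit of continuous functions of $A$, hence continuous. The same estimate shows that
\begin{equation}\label{Lbound}
L(A)\leq e^{2\theta}(mZ)^{1/(p-m)} \quad \mbox{at every point of } l_A\cap\Omega.
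\end{equation}
As $A\to0$, $l_A$ passes arbitrarily close to a fixed point of $l_0\cap\Omega$, at which $Z=0$. Hence $L(A)\to0$.

At the end of $l_{A^*}$ we have $X\to\infty$, $Y\to-\infty$ and $Z\to0$. Given $\nu>0$, every $l_A$ with $A<A^*$ close to $A^*$ therefore contains a point where
$$
Y<-k-\theta, \qquad Z<\nu, \qquad k(Z+M)<\theta X.
$$
Along such a trajectory $Y\to-k$. Until $Y$ first reaches $-k-\theta/2$ after that point, $Z$ decreases and $X$ increases. At that moment $l_A$ is in $\Omega$ with $Z<\nu$. By \eqref{Lbound}, $L(A)\to0$ as $A\to A^*$. This proves (1).

\medskip

From now on $m=1$ and $b\leq0$, so that $G(w):=w^p-bw>0$ for $w>0$.

\medskip

\textbf{(b) Profiles with the same tail are ordered.} Let $A_1<A_2<A^*$ and $L(A_1)=L(A_2)=\ell$. We prove that $w_1<w_2$ on $\real$. With $\rho=\exp(e^{2\eta}/4-a\eta)$, Eq. \eqref{weq} reads $\frac{d}{d\eta}(\rho\dot w_i)=-\rho G(w_i)$. L'H\^opital's rule gives $e^{2\eta}\dot w_i\to-2G(\ell)$, and hence
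\begin{equation}\label{second}
\lim_{\eta\to\infty}e^{2\eta}(w_i-\ell)=G(\ell)>0.
\end{equation}
Since $\rho\dot w_i$ is strictly decreasing, $w_i$ has exactly one critical point $\overline\eta_i$, its maximum. There $Y_i=-k$ and $D_i=G(w_i)/w_i>0$. By Lemmas \ref{lem.mono}(1) and \ref{lem.start}, we can apply Lemma \ref{lem.order} with $\tau_1$ slightly larger than $k$. Thus $\chi,\zeta>0$ on $(0,k]$, and in particular
$$
\overline\eta_2<\overline\eta_1, \qquad \max w_2>\max w_1.
$$
The inequality $\chi>0$ says that $Y_2$ reaches each value in $[-k,0)$ before $Y_1$ does. So $Y_2<Y_1$ on $(-\infty,\overline\eta_2]$, and $w_2/w_1$ decreases there. As this quotient exceeds one at $\overline\eta_2$, we get $w_2>w_1$ on $(-\infty,\overline\eta_2]$.

Suppose that $w_1$ and $w_2$ meet, for the first time at $\eta_0>\overline\eta_2$. Then $\dot w_2(\eta_0)<\dot w_1(\eta_0)$, by uniqueness for \eqref{weq}. For $\omega\in(\ell,\max w_i]$, define $s_i(\omega)\geq\overline\eta_i$ by $w_i(s_i(\omega))=\omega$, and put $Q_i(\omega)=-\dot w_i(s_i(\omega))$. For $\omega<\max w_i$ we have
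\begin{equation}\label{branch}
\frac{ds_i}{d\omega}=-\frac1{Q_i}, \qquad \frac{dQ_i}{d\omega}=\frac{e^{2s_i}}{2}-a-\frac{G(\omega)}{Q_i}.
\end{equation}
At the level $\omega_0=w_1(\max\{\eta_0,\overline\eta_1\})$ we have $s_1\geq s_2$ and $Q_1<Q_2$. Indeed, if $\eta_0\geq\overline\eta_1$, then $s_1=s_2=\eta_0$ at this level. Otherwise $s_2<\eta_0<s_1$ and $Q_1=0<Q_2$.

Now let $\omega$ decrease from $\omega_0$. As long as $Q_1<Q_2$, the difference $s_1-s_2$ strictly increases. At a first level $\omega>\ell$ where $Q_1=Q_2$, \eqref{branch} would give $d(Q_2-Q_1)/d\omega<0$. This is impossible, because $Q_2-Q_1>0$ just above that level. So $s_1-s_2$ stays above a positive constant as $\omega\to\ell$. But \eqref{second} implies $s_1-s_2\to0$. This contradiction proves that $w_1<w_2$.

\medskip

\textbf{(c) No value is taken three times.} Suppose that $L$ has the same value at $A_1<A_2<A_3$. By (b), the functions $\psi_i=f_{i+1}-f_i$, $i=1,2$, are positive. They solve \eqref{linear} with
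$$
c_i=\alpha+\xi^{\sigma}\frac{f_{i+1}^p-f_i^p}{f_{i+1}-f_i},
$$
and $c_1<c_2$ by strict convexity. The pair $X=\alpha\xi^2$, $Y=\xi\psi_i'/\psi_i$ satisfies the assumptions of Lemma \ref{lem.infinite}, with $Z=\xi^2(c_i-\alpha)\in[0,pw_3^{p-1}]$. The first alternative of that lemma would give a non-zero limit for $\xi^k\psi_i$, whereas $\xi^k\psi_i\to0$. So both $\psi_1$ and $\psi_2$ satisfy \eqref{weakgauss}. By Lemma \ref{lem.sturm}, $\psi_2$ has a zero, a contradiction.

Each value in $(0,L^*)$ is thus taken exactly twice. If $L^*$ were taken at two points, then $L$ could not be constant between them, and values slightly below $L^*$ would be taken at least four times. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.nodal}]
For $A\geq0$, let $n(A)$ be the number of zeros of $F_{1,A^{p-1}}$, which equals $f(\cdot;A)/A$ if $A>0$. Let $\overline n(A)$ be the number of its complete arches.

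\medskip

\textbf{(a) Local behavior of $n$.} Fix $A_0\geq0$. By the uniform bound on $Z$, there is $\eta_1$ such that $k(Z+M)<\theta X$ for all $\eta\geq\eta_1$ and $A\leq A_0+1$. Between two consecutive zeros $Y$ takes the value $-k$. If this happened after $\eta_1$, the trajectory would be in $\Omega$ and the second zero could not exist. So these profiles have at most one zero in $[e^{\eta_1},\infty)$, and $n(A_0)$ is finite. We have $\overline n(A_0)=n(A_0)$ if the last arch is of type (S), and $\overline n(A_0)=n(A_0)+1$ if it is of type (F).

Increase $\eta_1$ so that it belongs to the last arch of $l_{A_0}$ and, in case (S), so that $l_{A_0}$ is in $\Omega$ at $\eta_1$. For $A$ near $A_0$ there are exactly $n(A_0)$ zeros in $(0,e^{\eta_1}]$, because zeros are simple. In case (S) there are no others, by Lemma \ref{lem.trap}. Hence
\begin{equation}\label{count}
n(A_0)\leq n(A)\leq\overline n(A_0) \quad \mbox{for } A \mbox{ near } A_0.
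\end{equation}

\medskip

\textbf{(b) Global behavior of $n$.} Proposition \ref{prop.comp} gives $n(A_2)\geq\overline n(A_1)$ whenever $0<A_1<A_2$. Together with \eqref{count}, this shows that $n$ is non-decreasing and left-continuous on $(0,\infty)$. It is constant near each $A$ whose last arch is of type (S), and it jumps by exactly one at each $A$ whose last arch is of type (F). Moreover, $n(A)\to\infty$ as $A\to\infty$, by \eqref{scaling} and Proposition \ref{prop.limit}(2). In view of Lemmas \ref{lem.trap} and \ref{lem.gauss}, assertions (1) and (2) hold with $j_1:=\min_{A>0}n(A)$ in place of $j_0$. The monotonicity of the zeros is contained in Proposition \ref{prop.comp}.

\medskip

\textbf{(c) The first index.} Let $P_j$ be the Laguerre polynomial of degree $j$ and parameter $N/2-1$. The function $\phi_j(\xi)=e^{-\xi^2/4}P_j(\xi^2/4)$ solves \eqref{linear} with the constant coefficient $N/2+j$, has exactly $j$ positive zeros and satisfies \eqref{weakgauss}.

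The profile $f=f(\cdot;A^*_{j_1})$ solves \eqref{linear} with coefficient $k/2+\xi^\sigma|f|^{p-1}$. If $k\geq N+2j_1$, Lemma \ref{lem.sturm} with $\psi_1=\phi_{j_1}$ and $\psi_2=f$ would give $j_1+1$ zeros of $f$. Hence $k<N+2j_1$, that is, $j_1\geq j_0$.

Conversely, Lemma \ref{lem.sturm} with $\psi_1=F_{1,0}$ and $\psi_2=\phi_{j_0}$ places a zero of $\phi_{j_0}$ in each complete arch of $F_{1,0}$. Thus $\overline n(0)\leq j_0$, and \eqref{count} with $A_0=0$ gives $j_1\leq j_0$.
\end{proof}

\end{document}
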